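\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Diff}{\mathrm{Diff}^{1,0}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
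\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\title{The semiclassical limit of Berezin-Toeplitz quantization on Hodge supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the semiclassical limit of Berezin-Toeplitz quantization, to all orders, on every compact Hodge supermanifold. The supermanifold need not be split or projected, and its metric may have any signature in the odd directions. We show that the $L^2$ pairing of holomorphic supersections is nondegenerate at large level and compute its signature exactly. We then expand the epsilon superfunction, the Berezin transform and products of Toeplitz operators, and find the exact order of decay of Toeplitz operators with nilpotent symbol. As applications, we obtain Berezin-Toeplitz and Berezin star products, a superanalogue of Tuynman's relation and the continuum limit of supertrace actions.
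\end{abstract}

\section{Motivation and context}

Berezin-Toeplitz quantization of a compact Hodge manifold produces a sequence of matrix algebras, labeled by a level $k$. These algebras approximate the manifold because of what happens as $k\to\infty$. Toeplitz operators reproduce the sup-norm and the Poisson bracket \cite{BMS}, and their products have an expansion which defines a star product \cite{Guillemin,Schl}. The epsilon function has an expansion in local invariants \cite{Tian,Zelditch,Catlin,Lu}, as does the Berezin transform \cite{KS}. The theory extends to vector bundles \cite{MM}.

Iuliu-Lazaroiu, McNamee and S\"amann \cite{LMS} defined supercoherent states, Berezin symbols and Toeplitz operators on compact Hodge supermanifolds, with the aim of regularizing supersymmetric field theories. Their general results concern a fixed level. For the classical quantization they take for granted that the Berezin integral gives a superscalar product on holomorphic supersections. They leave open the existence of the star products and the relation with geometric quantization (Section 4.2 of \cite{LMS}).

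To our knowledge, the semiclassical results available for supermanifolds are either tied to homogeneous examples or formal. Borthwick, Klimek, Lesniewski and Rinaldi \cite{BKLR1,BKLR2} recovered the Poisson bracket from Toeplitz operators on flat superspace, the super unit disc and matrix Cartan superdomains. Bordemann \cite{Bordemann} constructed formal star products on split supermanifolds. Karabegov \cite{K16} constructed formal star products with separation of variables, and their supertrace densities, on split K\"ahler supermanifolds.\footnote{The super Toeplitz operators of \cite{Berman} act on harmonic forms on an ordinary manifold, which is a different setting.}

Two things obstruct the usual proofs. The Berezin integral is not positive, so smooth supersections do not form a Hilbert space and there is no orthogonal projector to estimate. Moreover, a complex supermanifold is generally not split, so its holomorphic supersections are not the sections of a vector bundle on the reduced manifold.

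In this paper we treat an arbitrary compact Hodge supermanifold $X$ of dimension $(m|n)$, with quantum super line bundle $L$ and any real measure whose body vanishes nowhere. We prove the following for large $k$.
\begin{enumerate}
\item[(1)] The $L^2$ pairing on $H^0(L^k)$ is nondegenerate, and its signature is given by Riemann-Roch numbers. It is a superscalar product exactly when the metric is definite in the odd directions (Theorem \ref{thm:sign}).
\item[(2)] If $f$ vanishes to order exactly $p$ in the odd variables, then $k^{p/2}\|T_k(f)\|$ has an explicit nonzero limit (Theorem \ref{thm:norm}).
\item[(3)] The epsilon superfunction has a full expansion in $C^\infty$. For the Liouville measure it begins with $k^{m-n}(1+S/2k)$, where $S$ is the scalar supercurvature (Theorem \ref{thm:eps}).
\item[(4)] One has $T_k(f)T_k(g)\sim\sum_j k^{-j}T_k(C_j(f,g))$ in operator norm, for a unique star product $\sum_j\hbar^jC_j$, and the Berezin transform has a full expansion (Theorems \ref{thm:star} and \ref{thm:berezin}).
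\end{enumerate}

The main step is a comparison of $H^0(L^k)$ with the sections of a fermionic Fock bundle on the reduced manifold. After the odd coordinates are rescaled by $k^{-1/2}$, the failure of $X$ to split contributes only at relative order $k^{-1/2}$. This gives a uniform bound on the inverse of the pairing, which replaces positivity in all later arguments. Those arguments adapt two methods known for ordinary manifolds. One is the construction of peak sections by perturbing the Bargmann model \cite{Tian,BBS,HKSX}. The other is Karabegov's recursion \cite{K96}, together with the idea of representing Toeplitz operators by differential operators, cf.\ \cite{K07,CLL}.

Section 2 fixes conventions and lists the results we use from K\"ahler geometry. Section 3 contains the comparison with the reduced manifold. Supercoherent states are studied in Section 4 and the star products in Section 5. Section 6 gives examples and applications.

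\section{Hodge supermanifolds, measures and Toeplitz operators}

We follow the conventions of \cite{LMS}. A tilde denotes parity, brackets are supercommutators and derivatives act from the left. Conjugation satisfies $\overline{fg}=\bar f\bar g$, so $i\bar\zeta\zeta$ is real for odd $\zeta$. Formulas are written for homogeneous elements and extended linearly.

\subsection{Potentials and the odd signature}

Let $X$ be a compact connected complex supermanifold of dimension $(m|n)$ with reduced manifold $M$. We write $\cO$ and $\cC$ for its sheaves of holomorphic and smooth superfunctions, and $Z^I=(z^i,\zeta^\iota)$ for local holomorphic supercoordinates. The $\zeta^\iota$ reduce to a frame of a holomorphic vector bundle $N^*$ of rank $n$ on $M$. Let $\cJ\subset\cC$ be the ideal generated by the odd elements. Each $f\in\cJ^p$ has a leading term $[f]_p$, which is a smooth section of $\wedge^p(N^*\oplus\bar N^*)$.

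Let $(L,h)$ be a Hermitian holomorphic super line bundle with reduction $L_0$. In a local frame we have $h=e^{-\Phi}$ with $\Phi$ even and real, and we set $\omega=\frac{i}{2\pi}\partial\dbar\Phi$. Decompose
\begin{equation}\label{decomp}
\Phi=\phi+\psi+\bar\psi+\Theta~,\qquad \Theta=i\bar\zeta H\zeta \mod \cJ^4~.
\end{equation}
Here $\phi$ is the body, $\psi$ collects the terms containing $\zeta$ but not $\bar\zeta$, and $\Theta$ collects those containing both. The matrices $H$ define a global Hermitian form on $N$.

We assume that $\omega$ is a K\"ahler superform. This means that $\omega_0=\frac{i}{2\pi}\partial\dbar\phi$ is positive and that $H$ is nondegenerate. The signature $(n_+,n_-)$ of $H$ will be called the {\em odd signature}.

\paragraph{Remark.} Multiplying $h$ by $e^{-\theta}$, with $\theta\in\cJ^2$ even and real, changes $H$ at will. Hence every compact complex supermanifold with a positive super line bundle carries such data, with any odd signature.

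\subsection{Measures and natural differential operators}

Let $dZ$ be a real flat Berezin measure in a chart. The {\em Levi form} $D_2(Y,\bar Y)$ at a point $W$ is the term of bidegree $(1,1)$ in the Taylor expansion of $\Phi(W+Y)$. We normalize the Liouville measure, including its sign, by
\begin{equation}\label{liouville}
d\mu_\omega=\varrho_\omega\,dZ~,\qquad \varrho_\omega(W)^{-1}=\int e^{-D_2(Y,\bar Y)}\,dY~.
\end{equation}
Thus $\varrho_\omega$ is a constant multiple of $\sdet(\partial_I\partial_{\bar J}\Phi)$. We work with a measure
\[
d\mu=e^{\kappa}d\mu_\omega=\varrho\,dZ~,
\]
where $\kappa$ is any even real superfunction; its body is denoted by $\kappa_0$. Up to sign, every real measure with nowhere vanishing body has this form, including the Calabi-Yau measures of \cite{LMS}.

Put $p_J=\partial_{\bar J}\Phi$. By nondegeneracy there is a unique local frame $\xi^J$ of $(1,0)$ vector fields with $\xi^Jp_K=\delta^J_K$. These fields supercommute, because their brackets are of type $(1,0)$ and annihilate every $p_K$. Define
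\begin{equation}
\cX_f=\sum_J(-1)^{\tilde f\tilde J}(\partial_{\bar J}f)\,\xi^J~,\qquad
\Delta=\sum_J(-1)^{\tilde J}\xi^J\partial_{\bar J}~,\qquad S=-\Delta\log\varrho_\omega~.
\end{equation}
Then $\Delta$ is the Laplacian and $S$ is the scalar supercurvature, cf.\ \cite{ARS}. We normalize the Poisson bracket by
\[
i\{f,g\}=\cX_fg-(-1)^{\tilde f\tilde g}\cX_gf~.
\]

The divergence of a vector field $\xi$ is defined by $\int\xi(v)\,d\mu=-\int(\dv\xi)\,v\,d\mu$. It obeys $\dv(f\xi)=f\dv\xi+(-1)^{\tilde f\tilde\xi}\xi(f)$. Up to a constant, $\xi^J$ is the Hamiltonian vector field of $\bar Z^J$, so it preserves $\mu_\omega$. This gives
\begin{equation}\label{divX}
\dv\cX_f=\Delta f+\cX_f\kappa~.
\end{equation}

\paragraph{Operators of type $(1,0)$.} Let $\Diff$ be the sheaf of differential operators on $\cC$ which supercommute with multiplication by antiholomorphic superfunctions. Locally these are the operators containing only the derivatives $\partial_I$. For a supersection $s$ of $L^k$, the expression $se^{-k\Phi}$ changes by an antiholomorphic factor under a change of frame. Therefore each $A\in\Diff$ acts on supersections by
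\[
A^{(k)}s:=e^{k\Phi}A(e^{-k\Phi}s)~.
\]
Integration by parts defines a superfunction $\tau(A)$ through $\int A(v)\,d\mu=\int\tau(A)\,v\,d\mu$, for all compactly supported $v$. For superfunctions $f$ and vector fields $\xi$ we have
\begin{equation}\label{tau}
\tau(f)=f~,\qquad\tau(\xi)=-\dv\xi~,\qquad\tau(AA')=\tau(\tau(A)A')~.
\end{equation}

\subsection{Pairings and Toeplitz operators}

Let $E_k=H^0(L^k)=E_k^0\oplus E_k^1$. Smooth supersections of $L^k$ carry the super Hermitian pairing
\[
\langle s,t\rangle=\int_X\bar s\,t\,e^{-k\Phi}\,d\mu~.
\]
Following \cite{LMS}, we call its restriction to $E_k$ a {\em superscalar product} if it is nondegenerate and positive on $E_k^0$. Nondegeneracy alone suffices to define the Toeplitz operator $T_k(f)\in\End(E_k)$ by
\[
\langle s,T_k(f)t\rangle=\langle s,ft\rangle\qquad(s,t\in E_k)~.
\]
Since $\bar s$ is antiholomorphic, it supercommutes with every $A\in\Diff$. We thus have the exact identity
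\begin{equation}\label{parts}
\langle s,A^{(k)}t\rangle=\langle s,\tau(A)t\rangle\qquad(s,t\in E_k)~.
\end{equation}

\subsection{Results from K\"ahler geometry}

Let $V$ be a Hermitian holomorphic vector bundle on $M$. We use the volume form $dv=e^{\kappa_0}\omega_0^m/m!$, whose factor $e^{\kappa_0}$ can be absorbed into the metric of $V$. Let $\cH_k=H^0(M,V\otimes L_0^k)$, with orthogonal projector $\Pi_k$. Let $\sD=\dbar+\dbar^*$ act on $\Omega^{0,\bullet}(M,V\otimes L_0^k)$. We need three facts.

\begin{enumerate}
\item[(K1)] For large $k$ we have $\ker\sD=\cH_k$ and $\|u-\Pi_ku\|\le Ck^{-1/2}\|\sD u\|$ for all $u$ \cite[Theorem 1.5.5]{MM}.
\item[(K2)] For a smooth section $A$ of $\End V$ we have $\lim_k\|\Pi_kA\Pi_k\|=\sup_M\|A\|$ \cite[Theorem 7.4.2]{MM}.
\item[(K3)] For a holomorphic function $s$ in a chart and a holomorphic derivative $\partial^\alpha$,
\[
|\partial^\alpha(se^{-k\phi})(z)|^2e^{k\phi(z)}\le C_\alpha k^{m+|\alpha|}\int_{|z'-z|<k^{-1/2}}|s|^2e^{-k\phi}\,dv~,
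\]
locally uniformly in $z$.
\end{enumerate}
To see (K3), subtract from $\phi$ its affine part at $z$, which is pluriharmonic, and apply Cauchy's estimates on the ball. Integrating (K3) over $z$ removes the factor $k^m$. Hence $\partial^\alpha$ costs a factor $k^{|\alpha|/2}$ in the weighted $L^2$ norm, provided the domain is slightly enlarged.

For $u\in\cH_k$ we have $\dbar(Bu)=(\dbar B)u$. So (K1) gives, for smooth sections $A,B$ of $\End V$,
\begin{equation}\label{matrixprod}
\Pi_kA\Pi_kB\Pi_k=\Pi_kAB\Pi_k+O(k^{-1/2})~.
\end{equation}

\section{The quantum spaces at large level}

In this section we compare $E_k$ with a space of holomorphic sections on $M$. We fix a finite atlas of supercharts $U_a$ trivializing $L$, and open sets $U_a''\Subset U_a'\Subset U_a$ such that the $U''_a$ cover $M$. We also fix a partition of unity by even superfunctions $\tilde\chi_a$ supported in $U_a''$, with bodies $\chi_a$.

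\subsection{The fermionic Fock bundle}

Choose a smooth $H$-orthogonal splitting $N=N_+\oplus N_-$ with $\pm H>0$ on $N_\pm$. Reversing the sign of $H$ on $N_-$ gives a positive metric on $N$, and hence a metric $(~,~)$ on
\[
V:=\wedge^\bullet N^*=V^0\oplus V^1~.
\]
From now on, $\cH_k$ and $\Pi_k$ refer to this bundle. Let $\gamma$ be the involution of $V$ given by the parity of the degree in $N_-^*$. Let $V^\sigma_\pm$ be its eigenbundles in $V^\sigma$. Let $\Gamma$ be the unitary endomorphism equal to $i^\sigma\gamma$ on $V^\sigma$.

For $x\in M$, denote by $\EE_x$ the normalized Berezin integral with weight $e^{-i\bar\zeta H\zeta}$. In a frame with $H=\mathrm{diag}(\varepsilon_\iota)$ and $\varepsilon_\iota=\pm1$, we have $\EE_x[\bar\zeta^\iota\zeta^\iota]=i\varepsilon_\iota$. Distinct monomials are orthogonal. A monomial of degree $p$ has square $i^{p^2}\prod\varepsilon_\iota$, the product running over its factors. In other words,
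\begin{equation}\label{fock}
\EE_x[\bar uv]=(u,\Gamma v)\qquad(u,v\in V_x)~.
\end{equation}
For $F\in\wedge^\bullet(N_x^*\oplus\bar N_x^*)$, define $\op(F)\in\End V_x$ by
\[
\EE_x[\bar u\,Fv]=(u,\Gamma\op(F)v)~.
\]
This is Toeplitz quantization of $\C^{0|n}$. The map $\op$ is injective, because the products $\bar uv$ span the Grassmann algebra and the Berezin integral pairs that algebra nondegenerately with itself.

\subsection{Comparison with the reduced manifold}

Let $\delta_k$ be the substitution $(\zeta,\bar\zeta)\to k^{-1/2}(\zeta,\bar\zeta)$ in a chart. For $s\in E_k$ with local expressions $s_a$, put
\begin{equation}
\hat s_a:=k^{n/2}\,\delta_k\big(s_ae^{-k\psi_a}\big)~,\qquad \cU_ks:=\Pi_k\sum_a\chi_a\hat s_a~.
\end{equation}
Here $\hat s_a$ is read as a smooth section of $V\otimes L_0^k$ over $U_a$. We write $\|s\|:=\|\cU_ks\|$.

\begin{Lemma}\label{lem:compare}
For large $k$, the map $\cU_k:E_k\to\cH_k$ is an even isomorphism. For every compact $K\subset U_a$,
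\begin{equation}\label{local}
\|\hat s_a-\cU_ks\|_{L^2(K)}\le C_Kk^{-1/2}\|s\|~.
\end{equation}
For $f\in\cJ^p(X)$ and $s,t\in E_k$,
\begin{equation}\label{compare}
\big|k^{p/2}\langle s,ft\rangle-\big(\cU_ks,\Gamma\op([f]_p)\,\cU_kt\big)_{L^2}\big|\le C_fk^{-1/2}\|s\|\,\|t\|~.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\psi_a$ is nilpotent and at least quadratic in $\zeta$, the factors $\delta_k(e^{\pm k\psi_a})$ are bounded uniformly in $k$ on compact sets, with all derivatives. As $\delta_ks_a$ is holomorphic, it follows that
\begin{equation}\label{dbarhat}
|\dbar\hat s_a|\le C|\hat s_a|~,
\end{equation}
and that the estimate (K3) also holds for $\hat s_a$.

We next compare two charts. If $s_a=\lambda^ks_b$, then $s_ae^{-k\Phi_a}=\bar\lambda^{-k}s_be^{-k\Phi_b}$. Set $\bar\zeta=0$ in this identity, an operation which does not depend on the chart. Then $\bar\lambda$ is replaced by its body, and the change of coordinates becomes
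\begin{equation}\label{change}
z_b=F(z_a)+\nu(z_a,\zeta_a)~,\qquad\bar z_b=\overline{F(z_a)}~,\qquad\zeta_b=G(z_a)\zeta_a+O(\zeta_a^3)~,
\end{equation}
with $\nu=O(\zeta_a^2)$. Expand the right hand side of the identity in powers of $\nu$ and apply $\delta_k$. This gives a finite sum. Its term of order zero in $\nu$, with $\zeta_b$ replaced by $G\zeta_a$, is the transition rule of $V\otimes L_0^k$. Each higher correction to $\zeta_b$ brings a factor $O(k^{-1})$. A term containing $\nu^\alpha$ brings a factor $O(k^{-|\alpha|})$ and the derivative $\partial^\alpha(\hat s_be^{-k\phi_b})$. This derivative is holomorphic, so by (K3) it costs only $k^{|\alpha|/2}$.

Put $\mathcal N=\max_b\|\hat s_b\|_{L^2(U_b')}$. We have shown that, for compact $K\subset U_a$,
\[
\|\hat s_a-\hat s_b\|_{L^2(K\cap U_b'')}\le C_Kk^{-1/2}\mathcal N~.
\]
Hence $\hat s=\sum_b\chi_b\hat s_b$ differs from $\hat s_a$ by $O(k^{-1/2})\mathcal N$ in $L^2(K)$. By \eqref{dbarhat} we have $\|\dbar\hat s\|\le C\mathcal N$, so (K1) gives $\|\hat s-\cU_ks\|\le Ck^{-1/2}\mathcal N$. This is \eqref{local} with $\mathcal N$ in place of $\|s\|$. Taking $K=\overline{U_a'}$ gives $\mathcal N\le\|s\|+Ck^{-1/2}\mathcal N$, so $\mathcal N\le2\|s\|$ for large $k$. This proves \eqref{local} and the injectivity of $\cU_k$.

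The powers of the nilpotent ideal filter $\cO(L^k)$, with quotients $\wedge^pN^*\otimes L_0^k$. These have no higher cohomology for large $k$. Therefore $\dim E_k=\dim\cH_k$, and $\cU_k$ is bijective.

Finally, $\int F\,dZ=k^n\int\delta_kF\,dZ$ for any compactly supported $F$. Using \eqref{decomp}, we find
\[
k^{p/2}\langle s,ft\rangle=\sum_a\int\delta_k\big(\tilde\chi_a\varrho_ae^{-k\Theta_a}\big)\,\overline{\hat s_a}\,\big(k^{p/2}\delta_kf\big)\,\hat t_a\,e^{-k\phi_a}\,dZ~.
\]
Up to uniform errors $O(k^{-1/2})$, we may replace $\delta_k(k\Theta_a)$ by $i\bar\zeta H\zeta$, $k^{p/2}\delta_kf$ by $[f]_p$, and $\delta_k(\tilde\chi_a\varrho_a)$ by its body. By \eqref{liouville}, the integral then becomes $\sum_a\int\chi_a\,\EE_x[\overline{\hat s_a}\,[f]_p\,\hat t_a]\,e^{-k\phi_a}dv$. Now \eqref{compare} follows from \eqref{local}.
\end{proof}

All operator norms on $E_k$ refer to $\|\cdot\|$. If $H$ is definite, \eqref{compare} gives $|\langle s,s\rangle|=(1+O(k^{-1/2}))\|s\|^2$ for homogeneous $s$. In that case our norm agrees asymptotically with the intrinsic one.

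\subsection{The signature of the pairing}

\begin{Theorem}\label{thm:sign}
For large $k$, the pairing on $E_k$ is nondegenerate, and
\begin{equation}\label{infsup}
\|t\|\le2\sup_{s\in E_k,\ \|s\|=1}|\langle s,t\rangle|\qquad(t\in E_k)~.
\end{equation}
The numbers of positive and negative eigenvalues of the Hermitian form $i^{-\sigma}\langle~,~\rangle$ on $E_k^\sigma$ are
\begin{equation}\label{signature}
d^\sigma_\pm(k)=\int_Me^{kc_1(L_0)}\ch(V^\sigma_\pm)\Td(M)~.
\end{equation}
In particular, the pairing is a superscalar product for large $k$ if and only if $n_+n_-=0$.
\end{Theorem}

\begin{proof}
Write $\langle s,t\rangle=(\cU_ks,G_k\,\cU_kt)_{L^2}$. By \eqref{compare} with $f=1$ and by \eqref{matrixprod},
\begin{equation}\label{gram}
G_k=\Pi_k\Gamma\Pi_k+O(k^{-1/2})~,\qquad G_k^{-1}=\Pi_k\Gamma^{-1}\Pi_k+O(k^{-1/2})~.
\end{equation}
This proves nondegeneracy and \eqref{infsup}.

For the signature we use an index argument; related ones for ordinary manifolds appear in \cite{Hawkins,Charles}. Restrict $\sD$ to forms with values in $V^\sigma\otimes L_0^k$ and put $\sD'=\frac12(\sD+\gamma\sD\gamma)$. The commutator $[\sD,\gamma]$ is a bundle map bounded independently of $k$, so $\|\sD-\sD'\|\le C$.

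The operator $\sD'$ commutes with $\gamma$. Its restrictions $\sD'_\pm$ have the symbols of the Dolbeault operators of $V^\sigma_\pm\otimes L_0^k$. By the Atiyah-Singer theorem, their indices are $d^\sigma_\pm(k)$. On forms of odd degree, (K1) gives $\|\sD'u\|\ge(C^{-1}k^{1/2}-C)\|u\|$. Hence $\dim\ker\sD'_\pm=d_\pm^\sigma(k)$ for large $k$.

If $u\in\ker\sD'_\pm$, then $\|\sD u\|\le C\|u\|$, so $\|u-\Pi_ku\|\le Ck^{-1/2}\|u\|$. By \eqref{gram},
\[
i^{-\sigma}(\Pi_ku,G_k\Pi_ku)=\big(\pm1+O(k^{-1/2})\big)\|u\|^2~.
\]
We have found a positive subspace of dimension $d^\sigma_+$ and a negative subspace of dimension $d^\sigma_-$. By Riemann-Roch these dimensions add up to $\dim E_k^\sigma$, which proves \eqref{signature}.

For large $k$, the number $d^0_-(k)$ vanishes exactly when $V^0_-=0$. This happens exactly when $N_+$ or $N_-$ is zero.
\end{proof}

\subsection{Norms of Toeplitz operators}

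\begin{Theorem}\label{thm:norm}
For $f\in\cJ^p(X)$,
\[
k^{p/2}\,\cU_kT_k(f)\,\cU_k^{-1}=\Pi_k\op([f]_p)\Pi_k+O(k^{-1/2})~,
\]
and therefore
\[
\lim_{k\to\infty}k^{p/2}\|T_k(f)\|=\sup_M\|\op([f]_p)\|~.
\]
The limit vanishes only if $f\in\cJ^{p+1}$. For any superfunction $f$, the norm $\|T_k(f)\|$ tends to the sup-norm of its body.
\end{Theorem}

\begin{proof}
By \eqref{compare}, we have $k^{p/2}G_k\,\cU_kT_k(f)\,\cU_k^{-1}=\Pi_k\Gamma\op([f]_p)\Pi_k+O(k^{-1/2})$. Multiply by $G_k^{-1}$ and use \eqref{gram} and \eqref{matrixprod}. The remaining claims follow from (K2) and the injectivity of $\op$.
\end{proof}

\begin{Corollary}\label{cor:unique}
If $\|\sum_{j\le\ell}k^{-j}T_k(f_j)\|=O(k^{-\ell-1})$ for every $\ell$, then all $f_j$ vanish.
\end{Corollary}

\begin{proof}
Suppose not. For $f_j\ne0$, let $p_j$ be the largest integer with $f_j\in\cJ^{p_j}$. Let $w=\min_j(j+p_j/2)$, and let $F$ be the sum of the $[f_j]_{p_j}$ over the indices attaining the minimum. Its summands have distinct degrees, so $F\neq0$. Multiplying the hypothesis for some $\ell\ge w$ by $k^w$ gives $\Pi_k\op(F)\Pi_k\to0$. This contradicts (K2).
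\end{proof}

\subsection{Estimates with polynomial loss}

The expansions below hold to all orders, so we can afford to lose a fixed power of $k$. For a smooth supersection $u$ of $L^k$, consider the Grassmann components of $u_a$ and their derivatives of order at most $r$. Let $|u|_r$ be the supremum of their absolute values on $U_a'$, weighted by $e^{-k\phi_a/2}$ and maximized over $a$. Let $|\dbar u|_r$ be the same quantity for the $\partial_{\bar J}u_a$, with $J$ even or odd.

Changes of chart act through finite Taylor expansions, and the exponential of $k$ times a nilpotent superfunction is a polynomial in $k$. Passing between charts therefore costs a power of $k$ and finitely many derivatives.

From now on, $c$ and $c_r$ denote exponents which may change from line to line. They depend only on $m$, $n$ and $r$. In particular, they never depend on the order at which a series is truncated.

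\begin{Lemma}\label{lem:cauchy}
Let $A\in\Diff$ have order at most $j$. Then $|A^{(k)}s|_r\le C_{A,r}k^{c_r+j/2}\|s\|$ for $s\in E_k$. The same holds in a single chart if $A$ is defined only there.
\end{Lemma}

\begin{proof}
By \eqref{local}, the components $s_{\mathbf a}$ of $s$ in a chart have weighted $L^2$ norm at most $Ck^c\|s\|$ on compact sets. The factors $e^{\pm k(\Phi-\phi)}$ are polynomials in $k$ of degree at most $n$. So the components of $A^{(k)}s$ are sums of terms
\[
k^i\,b\,e^{k\phi}\partial^\alpha(e^{-k\phi}s_{\mathbf a})~,\qquad i\le2n~,\quad|\alpha|\le j~,
\]
with $b$ smooth and independent of $k$. As $s_{\mathbf a}$ is holomorphic, one more derivative in $z$ or $\bar z$ gives terms of the same form, with $i$ and $|\alpha|$ raised by at most one. Now apply (K3).
\end{proof}

In particular, $|s|_r\le C_rk^{c_r}\|s\|$ for $s\in E_k$, and $|\langle s,u\rangle|\le Ck^c\|s\|\,|u|_0$ for smooth $u$.

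\begin{Lemma}\label{lem:dbar}
For large $k$ and any smooth supersection $u$ of $L^k$, there is $u'\in E_k$ such that $|u-u'|_r\le C_rk^{c_r}|\dbar u|_{r'}$ for all $r$. Here $r'$ depends only on $m$, $n$ and $r$.
\end{Lemma}

\begin{proof}
Consider the quotient of $\cC$ by the ideal generated by the $\bar\zeta^\iota$. By \eqref{change}, the operator $\dbar_0=\sum_id\bar z^i\,\partial/\partial\bar z^i$ is globally defined on this quotient. Twisting by $L^k$ gives a Dolbeault complex whose kernel in degree zero is $E_k$, cf.\ \cite{HW}. Filter it by the degree $p$ in $\zeta$. The graded pieces are the Dolbeault complexes of $\wedge^pN^*\otimes L_0^k$.

In a graded piece, (K1) shows that a closed $(0,1)$-form $w$ equals $\dbar v$ with $\|v\|\le C\|w\|$. On balls of radius $1/k$, the weight $e^{-k\phi}$ varies by a bounded factor. Interior elliptic estimates on such balls give $|v|_r\le C_rk^{c_r}|w|_{r+1}$.

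Now let $w$ be a closed $(0,1)$-form of filtration degree $p$ in the full complex. Solve for its leading term as above. Lift the solution $v$ by reading each $\chi_av$ as a superfunction in the chart $U_a$ and summing over $a$. Subtracting $\dbar_0$ of the lift from $w$ leaves a closed form of filtration degree $p+1$. After $n+1$ steps we have solved $\dbar_0v=w$, losing a power of $k$ and finitely many derivatives.

Apply this to $w=\dbar_0(u|_{\bar\zeta=0})$ and put $u'=u|_{\bar\zeta=0}-v\in E_k$. The components of $u-u'$ not containing $\bar\zeta$ are those of $v$. The others are, up to sign, components of the $\partial u/\partial\bar\zeta^\iota$.
\end{proof}

\section{Supercoherent states and the epsilon superfunction}

By \eqref{gram}, we can choose a homogeneous basis $s_i$ of $E_k$ with $\langle s_i,s_j\rangle=\nu_i\delta_{ij}$ and $\|s_i\|\le2$. Here $\nu_i=\pm1$ for even elements and $\nu_i=\pm\sqrt{-1}$ for odd ones. The reproducing kernel and the epsilon superfunction are
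\[
K_k(Z,W)=\sum_i\nu_i^{-1}s_i(Z)\overline{s_i(W)}~,\qquad\epsilon_k(Z)=K_k(Z,Z)\,e^{-k\Phi(Z)}~.
\]
Both are even, $\epsilon_k$ is real, and $\overline{K_k(Z,W)}=K_k(W,Z)$. The supersection $K_k(\cdot,W)$ is the supercoherent state at $W$. The definitions give
\begin{equation}\label{repro}
\int\overline{K_k(Z,W)}\,s(Z)\,e^{-k\Phi(Z)}d\mu(Z)=s(W)~,\qquad\str T_k(f)=\int_Xf\epsilon_k\,d\mu~,
\end{equation}
for $s\in E_k$ and $f\in\cC(X)$.

\begin{Theorem}\label{thm:eps}
There are even real superfunctions $a_j$ such that, for all $\ell$ and $r$,
\[
\Big\|k^{n-m}e^{\kappa}\epsilon_k-\sum_{j=0}^\ell k^{-j}a_j\Big\|_{C^r}\le C_{\ell,r}\,k^{-\ell-1}~.
\]
The $C^r$ norm includes all Grassmann components. Each $a_j$ is locally a polynomial in the derivatives of $\Phi$ and $\kappa$ and in the inverse of the Levi form. The first two are
\[
a_0=1~,\qquad a_1=\tfrac12S-\Delta\kappa~.
\]
\end{Theorem}

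The proof occupies the rest of this section.

\subsection{Peak supersections}

Work in one chart and let $W=(w,\eta)$. Here $w$ ranges over a compact set, while $\eta$ and $\bar\eta$ generate an auxiliary Grassmann algebra. All estimates are componentwise and uniform in $w$. Keeping $\eta$ as a parameter is what gives control of the nilpotent components of $\epsilon_k$.

Write $Z=W+Y$. Let $P(Y)$ be the sum of the purely holomorphic terms of degrees $1$ to $4$ in the Taylor expansion of $\Phi(W+Y)$. Let $Q(Y)$ be the sum of those of degrees $1$ and $2$ for $\log\varrho(W+Y)$. Put
\begin{align*}
D&=\Phi(W+Y)-\Phi(W)-P-\bar P=D_2+D_{21}+D_{12}+D_4+\dots~,\\
\Lambda&=\log\frac{\varrho(W+Y)}{\varrho(W)}-Q-\bar Q=\Lambda_{11}+\dots~.
\end{align*}
Double subscripts give the bidegree in $(Y,\bar Y)$, and $D_4$ has total degree four.

Let $Y'=(y',\vartheta')=k^{1/2}Y$, so that $dY=k^{n-m}dY'$. Let $\chi=\chi_0(k^{-1/10}|y'|)$, where the smooth cutoff $\chi_0$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. On the support of $\chi$ we have
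\begin{equation}\label{taylor}
e^{-kD+\Lambda}=e^{-D_2(Y')}\Big(\sum_{j<\ell}k^{-j/2}r_j(Y',\bar Y')+O\big(k^{-\ell/2}(1+|y'|)^{3\ell}\big)\Big)~.
\end{equation}
Here $r_0=1$, and $r_j$ is a polynomial all of whose monomials have degree congruent to $j$ modulo $2$. To prove this, consider
\[
F(t)=D_2(Y')-t^{-2}D(tY')+\Lambda(tY')~,\qquad0\le t\le k^{-1/2}~.
\]
We have $F(0)=0$ and $|F^{(j)}(t)|\le C_j(1+|y'|)^{j+2}$. In particular, $F$ is bounded for $|y'|\le2k^{1/10}$. Taylor's formula for $e^{F(t)}$ gives \eqref{taylor}.

\paragraph{Gaussian reduction.} Let $\EE$ be the normalized integral with weight $e^{-D_2(Y')}$. The linear forms $l_J=\partial_{\bar J}D_2$ span all linear forms in $Y'$, and for any polynomial $F$,
\[
l_JF\,e^{-D_2}=(\partial_{\bar J}F)\,e^{-D_2}-\partial_{\bar J}(Fe^{-D_2})~.
\]
Iterating this identity, we obtain
\begin{equation}\label{reduce}
Fe^{-D_2}=(\pr F)\,e^{-D_2}+\sum_J\partial_{\bar J}(F_Je^{-D_2})~,
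\end{equation}
with polynomials $F_J$ and a polynomial $\pr F$ in $\bar Y'$ alone. Explicitly, $\pr F$ is the sum over all Wick contractions which pair every $Y'$ in $F$ with some $\bar Y'$. The map $\pr$ preserves the degree modulo $2$, and $(\pr F)(0)=\EE[F]$. Define polynomials in $\bar Y'$ by
\begin{equation}\label{bj}
b_0=1~,\qquad b_j=-\sum_{i=1}^j\pr(r_ib_{j-i})~.
\end{equation}
By parity of the degree, $b_j(0)=0$ for odd $j$. With $b=\sum_{j<\ell}k^{-j/2}b_j$, the {\em peak supersection} at $W$ is
\[
v_W=k^{m-n}\,e^{k\Phi(W)-\kappa(W)}\,\chi\,\bar b\;e^{kP-Q}~.
\]
It is holomorphic in $Z$ wherever $\chi$ is locally constant.

\subsection{Approximation of supercoherent states}

\begin{Lemma}\label{lem:peak}
We have $|K_k(\cdot,W)-v_W|_r\le C_{\ell,r}\,k^{c_r-\ell/2}e^{k\phi(w)/2}$.
\end{Lemma}

\begin{proof}
Let $s\in E_k$ and write $s=\check s\,e^{kP-Q}$. Then $\check s$ is holomorphic in $Y'$ and $\check s(0)=s(W)$. The prefactors in $v_W$ were chosen so that
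\begin{equation}\label{peakint}
\int\overline{v_W}\,s\,e^{-k\Phi}d\mu=\varrho_\omega(W)\int\chi\,b\,\check s\,e^{-kD+\Lambda}\,dY'~.
\end{equation}
Let $|y'|_w^2$ be the Levi form of $\phi$ at $w$. On the support of $\chi$, the body of $kD$ is $|y'|^2_w+O(1)$. Lemma \ref{lem:cauchy} therefore gives
\[
|\check s|\le Ck^ce^{k\phi(w)/2}\|s\|\,e^{|y'|_w^2/2}~,\qquad\text{while}\qquad|e^{-D_2}|\le C(1+|y'|)^ce^{-|y'|_w^2}~.
\]
Their product is integrable against any polynomial, and the region $|y'|\ge k^{1/10}$ contributes $O(k^{-\infty})e^{k\phi(w)/2}\|s\|$.

Insert \eqref{taylor} into \eqref{peakint} and collect powers of $k^{-1/2}$. For $0<j<\ell$, the coefficient of $k^{-j/2}$ is $\sum_{i=0}^jr_ib_{j-i}$, which $\pr$ annihilates by \eqref{bj}. By \eqref{reduce}, it gives a total antiholomorphic derivative. Since $\check s$ is holomorphic, integration by parts leaves only terms containing derivatives of $\chi$, and these are negligible.

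The term with $j=0$ is $\varrho_\omega(W)\int\chi\,\check s\,e^{-D_2}dY'$. The rotations $Y'\to e^{i\theta}Y'$ preserve $\chi$, $D_2$ and $dY'$. Averaging over them replaces $\check s$ by $\check s(0)$. Using \eqref{liouville}, we conclude that
\begin{equation}\label{approxrepro}
\int\overline{v_W}\,s\,e^{-k\Phi}d\mu=s(W)+O(k^{c-\ell/2})\,e^{k\phi(w)/2}\|s\|~.
\end{equation}

The same Gaussian decay gives $|\dbar v_W|_r=O(k^{-\infty})e^{k\phi(w)/2}$ for all $r$. Apply Lemma \ref{lem:dbar} to each component of $v_W$ with respect to $\eta$ and $\bar\eta$. This gives a holomorphic $v_W'$ with $|v_W-v'_W|_r=O(k^{-\infty})e^{k\phi(w)/2}$, which again satisfies \eqref{approxrepro}.

Comparing with \eqref{repro}, each component of $K_k(\cdot,W)-v'_W$ is an element of $E_k$ whose pairing with every $s\in E_k$ is $O(k^{c-\ell/2})e^{k\phi(w)/2}\|s\|$. By \eqref{infsup}, its norm is $O(k^{c-\ell/2})e^{k\phi(w)/2}$. Lemma \ref{lem:cauchy} converts this into the stated bound.
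\end{proof}

Setting $Z=W$ in Lemma \ref{lem:peak} gives
\[
k^{n-m}e^\kappa\epsilon_k=\sum_{2j<\ell}k^{-j}\,\overline{b_{2j}(0)}+O(k^{c-\ell/2})
\]
in $C^0$, for every $\ell$. The left hand side is global and real, hence so are the coefficients $a_j:=b_{2j}(0)$.

By Lemma \ref{lem:cauchy} and $\dim E_k=O(k^m)$, the remainder is $O(k^{c_{2r}})$ in $C^{2r}$. The interpolation inequality $\|R\|_{C^r}^2\le C\|R\|_{C^0}\|R\|_{C^{2r}}$ shows that it is $O(k^{c_r-\ell/4})$ in $C^r$. Taking $\ell$ large and moving the surplus terms into the remainder gives the expansion in Theorem \ref{thm:eps}.

\subsection{The first coefficient}

We have $r_1=-D_{21}-D_{12}$ and $r_2=\frac12r_1^2-D_4+\Lambda_{11}$, so $b_1=\pr D_{12}$. For any superfunction $F$, the Taylor term of bidegree $(1,1)$ has expectation $\Delta F(W)$. Hence \eqref{bj} gives
\[
a_1=\EE[D_{22}]-\cW-\Delta\log\varrho~,\qquad\cW:=\EE\big[D_{21}(D_{12}-\pr D_{12})\big]~.
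\]
By Wick's theorem, $\cW$ is the sum of those contractions in which all three lines join $D_{21}$ to $D_{12}$.

To identify $\EE[D_{22}]-\cW$, expand \eqref{liouville} around $W$. The Levi form at $W+\Xi$ is the part of $D(\Xi+Y)$ which is bilinear in $Y$ and $\bar Y$. Write it as $D_2(Y)+G_{10}+G_{01}+G_{11}+\dots$, where the subscripts give the bidegree in $\Xi$. The term of bidegree $(1,1)$ in $\log\varrho_\omega(W+\Xi)$ is then
\[
\EE_Y[G_{11}]-\big(\EE_Y[G_{10}G_{01}]-\EE_Y[G_{10}]\,\EE_Y[G_{01}]\big)~.
\]
Now take the expectation in $\Xi$. The first term gives the contractions of $\EE[D_{22}]$, with one of the two lines marked as the $\Xi$-line. The bracket gives the contractions of $\cW$, with one of the two lines leaving the holomorphic legs of $D_{21}$ so marked. Marking a line does not affect its Koszul sign. Thus
\[
\Delta\log\varrho_\omega=2\,\EE[D_{22}]-2\,\cW~.
\]
We obtain $a_1=-\frac12\Delta\log\varrho_\omega-\Delta\kappa$, which completes the proof of Theorem \ref{thm:eps}.\qed

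\paragraph{Remarks.} For large $k$, the body of $\epsilon_k$ is positive. So the supercoherent projectors and Berezin symbols of \cite{LMS} make sense even when the odd signature is indefinite.

For $\kappa=0$, the rescaled Bergman superforms converge to $\omega$ at the classical rate:
\[
\frac{i}{2\pi k}\partial\dbar\log K_k(Z,Z)=\omega+\frac{i}{2\pi k}\partial\dbar\log\epsilon_k=\omega+O(k^{-2})\quad\text{in }C^\infty~.
\]
This extends Tian's theorem to supermanifolds. Also, if $\epsilon_k$ is constant for infinitely many $k$, as in the balance condition of \cite{CDGM,LMS}, then $S$ is constant.

\section{The Berezin-Toeplitz and Berezin star products}

We now show that $T_k(g)$ acts, up to a small error, as a differential operator of type $(1,0)$. The product expansion then follows from \eqref{parts}.

\subsection{Formal Toeplitz operators}

Let $\hbar$ be a formal parameter and put
\[
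R_J=p_J+\hbar\,\partial_{\bar J}=e^{-\Phi/\hbar}\,\hbar\,\partial_{\bar J}\,e^{\Phi/\hbar}~.
\]
These operators supercommute. A change of frame adds antiholomorphic superfunctions to them, and a change of coordinates takes linear combinations with antiholomorphic coefficients. For $\sA\in\Diff[[\hbar]]$, the condition $[\sA,R_J]=0$ is therefore global.

The next lemma is the super version of Karabegov's recursion \cite{K96}, with his normalization $\sA1=g$ replaced by one adapted to the measure.

\begin{Lemma}\label{lem:formal}
For each $g\in\cC(X)$ there is a unique series $\sA_g=\sum_{j\ge0}\hbar^jA_j$ with $A_j\in\Diff(X)$ such that
\[
[\sA_g,R_J]=0\quad\text{for all }J~,\qquad\tau(\sA_g)=g~.
\]
The operator $A_j$ has order at most $j$, and its coefficients are differential operators applied to $g$. Moreover, $A_0=g$ and $A_1=\cX_g+\dv\cX_g$.
\end{Lemma}

\begin{proof}
By uniqueness, it suffices to work in a chart. Every element of $\Diff$ is uniquely a polynomial in the supercommuting $\xi^J$, with coefficients on the left. The map $A\mapsto[A,p_J]$ is the right derivative with respect to $\xi^J$. We must solve
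\[
[A_j,p_J]=B_J:=-[A_{j-1},\partial_{\bar J}]~,\qquad A_{-1}=0~.
\]
Suppose that $A_0,\dots,A_{j-1}$ have been found. Then $B_J\in\Diff$ has order at most $j-1$, and $A'=\sum_{i<j}\hbar^iA_i$ satisfies $[A',R_J]=-\hbar^jB_J$. The Jacobi identity and $[R_J,R_K]=0$ give, at order $\hbar^j$,
\[
[B_J,p_K]=(-1)^{\tilde J\tilde K}[B_K,p_J]~.
\]
By the Poincar\'e lemma for polynomials, a solution is $\sum_{d,J}(d+1)^{-1}B_J^{(d)}\xi^J$, where $B_J^{(d)}$ is the part of degree $d$ in $\xi$. It has order at most $j$ and is unique up to adding a superfunction. That superfunction is fixed by $\tau(A_0)=g$ and by $\tau(A_j)=0$ for $j>0$. For $j=1$ we have $B_J=(-1)^{\tilde g\tilde J}\partial_{\bar J}g$, which gives the stated $A_1$.
\end{proof}

Define bidifferential operators $C_j$ by
\begin{equation}\label{star}
f\star g=\sum_{j\ge0}\hbar^jC_j(f,g):=\tau(f\sA_g)~,
\end{equation}
and extend $\star$ and $g\mapsto\sA_g$ linearly in $\hbar$. By \eqref{tau}, we have $\tau(\sA_f\sA_g)=f\star g$. Uniqueness in Lemma \ref{lem:formal} then gives $\sA_f\sA_g=\sA_{f\star g}$, so $\star$ is associative. Its first coefficients are $C_0(f,g)=fg$ and
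\[
C_1(f,g)=-\dv(f\cX_g)+f\dv\cX_g=-(-1)^{\tilde f\tilde g}\cX_gf~.
\]
Hence $C_1(f,g)-(-1)^{\tilde f\tilde g}C_1(g,f)=i\{f,g\}$.

Where $g$ is holomorphic, we have $\sA_g=g$. Where $f$ is antiholomorphic, we have $\tau(fA)=f\tau(A)$. In both cases $f\star g=fg$, so $\star$ is a unital star product with {\em separation of variables}.

\paragraph{Remark.} The operator $\partial_I\Phi+\hbar\,\partial_I$ supercommutes with the $R_J$. It therefore equals $\sA_{\partial_I\Phi'}$ for $\Phi'=\Phi-\hbar\log\varrho$, and
\[
f\star\partial_I\Phi'=f\,\partial_I\Phi'-\hbar(-1)^{\tilde f\tilde I}\partial_If~.
\]
For $n=0$ and $\kappa=0$, this is the characterization of the Berezin-Toeplitz star product found in \cite{KS}.

\subsection{Products of Toeplitz operators}

\begin{Theorem}\label{thm:star}
For all $f,g\in\cC(X)$ and all $\ell\geq0$,
\begin{equation}\label{product}
\Big\|T_k(f)T_k(g)-\sum_{j=0}^\ell k^{-j}T_k(C_j(f,g))\Big\|\le C_{f,g,\ell}\,k^{-\ell-1}~.
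\end{equation}
These estimates determine the $C_j$ uniquely. In particular,
\[
\big\|k\,[T_k(f),T_k(g)]-i\,T_k(\{f,g\})\big\|=O(k^{-1})~.
\]
\end{Theorem}

\begin{proof}
Write $\sA_g=\sum_j\hbar^jA_j$. For $t\in E_k$, put $u=\sum_{j\le\ell}k^{-j}A_j^{(k)}t$. With $\hbar=1/k$, we have
\[
R_J(e^{-k\Phi}t)=0~,\qquad\Big[R_J,\sum_{j\le\ell}\hbar^jA_j\Big]=\hbar^{\ell+1}[\partial_{\bar J},A_\ell]~.
\]
Therefore $\partial_{\bar J}u=k^{-\ell}[\partial_{\bar J},A_\ell]^{(k)}t$. The operator $[\partial_{\bar J},A_\ell]$ lies in $\Diff$ and has order at most $\ell$. By Lemmas \ref{lem:cauchy} and \ref{lem:dbar}, there is $u'\in E_k$ with $|u-u'|_r\le Ck^{c_r-\ell/2}\|t\|$.

On the other hand, \eqref{parts} and $\tau(\sA_g)=g$ give $\langle s,u\rangle=\langle s,gt\rangle$ exactly, for all $s\in E_k$. Hence $\langle s,T_k(g)t-u'\rangle=\langle s,u-u'\rangle$. By \eqref{infsup}, we have $\|T_k(g)t-u'\|\le Ck^{c-\ell/2}\|t\|$, and so
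\begin{equation}\label{diffop}
\Big|T_k(g)t-\sum_{j\le\ell}k^{-j}A_j^{(k)}t\Big|_r\le C_{g,\ell,r}\,k^{c_r-\ell/2}\|t\|~.
\end{equation}
Multiply by $f$, pair with $s\in E_k$, and apply \eqref{parts} to the operators $fA_j$. This gives
\[
\langle s,T_k(f)T_k(g)t\rangle=\sum_{j\le\ell}k^{-j}\langle s,T_k(C_j(f,g))t\rangle+O(k^{c-\ell/2})\|s\|\,\|t\|~.
\]
By \eqref{infsup}, the estimate \eqref{product} holds with $k^{c-\ell/2}$ on the right.

To sharpen it, use this weaker estimate with an index $\ell'\geq\ell$ such that $c-\ell'/2\le-\ell-1$. By Theorem \ref{thm:norm}, the terms with $\ell<j\le\ell'$ are $O(k^{-\ell-1})$. This proves \eqref{product}. Uniqueness follows from Corollary \ref{cor:unique}.
\end{proof}

\subsection{The Berezin transform}

The Berezin symbol of $C\in\End(E_k)$ is
\[
\sigma_k(C)=\epsilon_k^{-1}e^{-k\Phi}\sum_i\nu_i^{-1}(Cs_i)\,\bar s_i~.
\]
As in \cite{LMS}, the Berezin transform is $\beta_k=\sigma_k\circ T_k$, and the Berezin product is defined by $\sigma_k(C)\diamond_k\sigma_k(C')=\sigma_k(CC')$. Put $\epsilon=e^{-\kappa}\sum_j\hbar^ja_j$.

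\begin{Theorem}\label{thm:berezin}
For $f,g\in\cC(X)$, the following expansions hold to all orders in $C^\infty$, with $\hbar=1/k$:
\begin{align*}
\beta_k(g)&\sim\beta(g):=\epsilon^{-1}\sA_g(\epsilon)=g+\hbar\,\Delta g+\dots~,\\
\beta_k(f)\diamond_k\beta_k(g)&\sim\beta(f\star g)~.
\end{align*}
The Berezin products therefore define a star product equivalent to $\star$, namely
\[
f\diamond g=\beta(\beta^{-1}f\star\beta^{-1}g)=fg+\hbar\,\cX_fg+\dots~.
\]
\end{Theorem}

\begin{proof}
Since each $\bar s_i$ is antiholomorphic, every $A\in\Diff$ satisfies
\[
e^{-k\Phi}\sum_i\nu_i^{-1}(A^{(k)}s_i)\,\bar s_i=A(\epsilon_k)~.
\]
Apply \eqref{diffop} to the $O(k^m)$ basis elements. We obtain
\[
\epsilon_k\,\beta_k(g)=\sum_{j\le\ell}k^{-j}A_j(\epsilon_k)+O(k^{c_r-\ell/2})\quad\text{in }C^r~.
\]
Theorem \ref{thm:eps} now gives the first expansion. By \eqref{divX}, its term of order $\hbar$ is $\dv\cX_g-\cX_g\kappa=\Delta g$.

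Lemma \ref{lem:cauchy} and Theorem \ref{thm:eps} give $\|\sigma_k(C)\|_{C^r}\le C_rk^{c_r}\|C\|$. Applying $\sigma_k$ to \eqref{product} with $\ell$ large gives the second expansion. The first order term of $\diamond$ follows from
\[
\Delta(fg)=(\Delta f)g+f\Delta g+\cX_fg+(-1)^{\tilde f\tilde g}\cX_gf~.\qedhere
\]
\end{proof}

\section{Special cases and applications}

In this section we take $\mu=\mu_\omega$.

\subsection{Projective superspaces}

On $\PP^{m|n}$ with the Fubini-Study supermetric, put $d=m-n$. Then $\varrho_\omega$ is proportional to $e^{-(d+1)\Phi}$ and $\Delta\Phi=d$, so $S=d(d+1)$. The pairing computed in \cite{LMS} gives
\[
\epsilon_k=\frac{(k+d)!}{k!}=k^d\Big(1+\frac{d(d+1)}{2k}+\dots\Big)~,
\]
in agreement with Theorem \ref{thm:eps}.

The restriction to large $k$ in Theorem \ref{thm:sign} cannot be dropped, even for very ample $L$. On $\PP^{1|3}$ at level $k=1$, the weight $e^{-\Phi}\varrho_\omega$ is constant. The product $\bar st$ has degree at most two in the six odd variables, so the pairing vanishes identically.

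\subsection{A non-projected example}

Consider the conic $z_0z_2=z_1^2+\zeta_1\zeta_2$ in $\PP^{2|2}$, a standard example, cf.\ \cite{Witten}. Here $M=\PP^1$, $L_0=O(2)$ and $N=O(2)^{\oplus2}$. The coordinates $t=z_1/z_0$ and $\theta_\iota=\zeta_\iota/z_0$ are glued to those of the chart $z_2\ne0$ by
\[
t'=t^{-1}-t^{-3}\theta_1\theta_2~,\qquad\theta_\iota'=t^{-2}\theta_\iota~.
\]
The nilpotent term generates $H^1(M,TM\otimes\wedge^2N^*)\cong\C$, so the conic is not projected.

Take $\Phi=\log(|z|^2+i\bar\zeta_1\zeta_1-i\bar\zeta_2\zeta_2)$. This potential comes from a superscalar product on $\C^{3|2}$ and has odd signature $(1,1)$. For large $k$, Theorem \ref{thm:sign} gives
\[
(d^0_+,d^0_-)=(2k+1,2k-3)~,\qquad(d^1_+,d^1_-)=(2k-1,2k-1)~.
\]
So the $L^2$ pairing is not a superscalar product at any large level, and the classical quantization of \cite{LMS} does not apply as stated. Theorems \ref{thm:norm}, \ref{thm:eps}, \ref{thm:star} and \ref{thm:berezin} hold nonetheless.

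\subsection{Relation with geometric quantization}

The Kostant-Souriau operator of $f$ is $f+k^{-1}\nabla_{i\{f,\cdot\}}$, where $\nabla$ is the Chern connection of $L^k$. On holomorphic supersections only the $(1,0)$ part of the vector field contributes, so this operator acts as $(f+k^{-1}\cX_f)^{(k)}$. By \eqref{parts} and \eqref{divX}, its compression to $E_k$ is exactly
\[
T_k\big(f-k^{-1}\Delta f\big)~.
\]
This extends Tuynman's relation \cite{Tuynman} to all compact Hodge supermanifolds.

\subsection{The continuum limit of supertrace actions}

\begin{Corollary}\label{cor:trace}
For $f_1,\dots,f_q\in\cC(X)$ and $\hbar=1/k$, we have to all orders
\[
k^{n-m}\str\big(T_k(f_1)\cdots T_k(f_q)\big)\sim\int_X(f_1\star\dots\star f_q)\sum_{j\geq0}\hbar^ja_j\;d\mu_\omega~.
\]
In particular, the left hand side equals $\int_Xf_1\cdots f_q\,d\mu_\omega+O(k^{-1})$.
\end{Corollary}

\begin{proof}
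Iterate \eqref{product} to sufficiently high order and bound the supertrace of the remainder by $|\str C|\le\dim E_k\,\|C\|=O(k^m)\|C\|$. Then use \eqref{repro} and Theorem \ref{thm:eps}.
\end{proof}

The supertrace is smaller than $\dim E_k$ by a factor $k^{-n}$. Even the leading term of the corollary therefore uses the product expansion up to order $n$.

Consider an action given by the supertrace of a polynomial in Toeplitz operators and their rescaled supercommutators $k[~,~]$. After multiplication by $k^{n-m}$, it converges on each smooth field configuration to the corresponding integral over $X$. This normalization works even if $X$ has zero volume, as for the space $\PP^{1|2}$ used in \cite{LMS}.

\paragraph{Remark.} Taking $q=1$ and $f_1=1$, and comparing with the Riemann-Roch formula for $\sdim E_k$, we find
\[
\int_Xa_j\,d\mu_\omega=\text{coefficient of }k^{m-n-j}\text{ in }\int_Me^{kc_1(L_0)}c_n(N)\frac{\Td(M)}{\Td(N)}~.
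\]
For $j=0$, this recovers the known expression of the supervolume through the Euler class of $N$ \cite{SW}. For $n>m$ all these integrals vanish, so they could not have been used to fix the normalization $a_0=1$.

\section{Summary and directions for further research}

We have shown that Berezin-Toeplitz quantization of a compact Hodge supermanifold is well defined at all large levels and has the correct semiclassical limit to all orders. Neither a splitting nor positivity of the $L^2$ pairing is needed. The pairing is indefinite on even supersections precisely when the odd signature is indefinite, and its signature is a topological invariant. The two star products and the relation with geometric quantization anticipated in \cite{LMS} follow.

Two questions are not addressed here. The first is whether constant scalar supercurvature implies the existence of balanced supermetrics, as in Donaldson's theorem \cite{Donaldson}. Theorem \ref{thm:eps} supplies the expansion on which such an argument would rest, but the linearized equation would need a separate analysis in the odd directions. The second concerns field theory. Corollary \ref{cor:trace} proves convergence of regularized actions on fixed smooth fields, and convergence of the functional integrals remains open.

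\begin{thebibliography}{99}

\bibitem{LMS} C.~Iuliu-Lazaroiu, D.~McNamee and C.~S\"amann, {\em Generalized Berezin-Toeplitz quantization of K\"ahler supermanifolds}, arXiv:0811.4743.

\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, {\em Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Commun. Math. Phys. {\bf 165} (1994) 281.

\bibitem{Guillemin} V.~Guillemin, {\em Star products on compact pre-quantizable symplectic manifolds}, Lett. Math. Phys. {\bf 35} (1995) 85.

\bibitem{Schl} M.~Schlichenmaier, {\em Deformation quantization of compact K\"ahler manifolds by Berezin-Toeplitz quantization}, arXiv:math/9910137.

\bibitem{Tian} G.~Tian, {\em On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Diff. Geom. {\bf 32} (1990) 99.

\bibitem{Zelditch} S.~Zelditch, {\em Szeg\H{o} kernels and a theorem of Tian}, Int. Math. Res. Notices (1998) 317.

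\bibitem{Catlin} D.~Catlin, {\em The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser (1999) 1.

\bibitem{Lu} Z.~Lu, {\em On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch}, Amer. J. Math. {\bf 122} (2000) 235.

\bibitem{KS} A.~Karabegov and M.~Schlichenmaier, {\em Identification of Berezin-Toeplitz deformation quantization}, J. reine angew. Math. {\bf 540} (2001) 49.

\bibitem{MM} X.~Ma and G.~Marinescu, {\em Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics 254, Birkh\"auser (2007).

\bibitem{BKLR1} D.~Borthwick, S.~Klimek, A.~Lesniewski and M.~Rinaldi, {\em Super Toeplitz operators and non-perturbative deformation quantization of supermanifolds}, Commun. Math. Phys. {\bf 153} (1993) 49.

\bibitem{BKLR2} D.~Borthwick, S.~Klimek, A.~Lesniewski and M.~Rinaldi, {\em Matrix Cartan superdomains, super Toeplitz operators, and quantization}, arXiv:hep-th/9406050.

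\bibitem{Bordemann} M.~Bordemann, {\em The deformation quantization of certain super-Poisson brackets and BRST cohomology}, arXiv:math/0003218.

\bibitem{K16} A.~Karabegov, {\em Deformation quantization with separation of variables on a super-K\"ahler manifold}, arXiv:1606.01438.

\bibitem{Berman} R.~Berman, {\em Super Toeplitz operators on line bundles}, arXiv:math/0406032.

\bibitem{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand, {\em A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. {\bf 46} (2008) 197.

\bibitem{HKSX} H.~Hezari, C.~Kelleher, S.~Seto and H.~Xu, {\em Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann-Fock model}, arXiv:1411.7438.

\bibitem{K96} A.~Karabegov, {\em Deformation quantizations with separation of variables on a K\"ahler manifold}, Commun. Math. Phys. {\bf 180} (1996) 745.

\bibitem{K07} A.~Karabegov, {\em A formal model of Berezin-Toeplitz quantization}, arXiv:math/0607365.

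\bibitem{CLL} K.~Chan, N.~C.~Leung and Q.~Li, {\em Bargmann-Fock sheaves on K\"ahler manifolds}, Commun. Math. Phys. {\bf 388} (2021) 1297; {\em Quantizable functions on K\"ahler manifolds and non-formal quantization}, Adv. Math. {\bf 433} (2023).

\bibitem{ARS} J.~P.~Ang, M.~Ro\v{c}ek and J.~Schulman, {\em K\"ahler-Einstein and K\"ahler scalar flat supermanifolds}, arXiv:1605.03245.

\bibitem{Hawkins} E.~Hawkins, {\em Geometric quantization of vector bundles}, arXiv:math/9808116.

\bibitem{Charles} L.~Charles, {\em Landau levels on a compact manifold}, arXiv:2012.14190.

\bibitem{HW} C.~Haske and R.~O.~Wells, {\em Serre duality on complex supermanifolds}, Duke Math. J. {\bf 54} (1987) 493.

\bibitem{CDGM} R.~Catenacci, M.~Debernardi, P.~A.~Grassi and D.~Matessi, {\em Balanced superprojective varieties}, arXiv:0707.4246.

\bibitem{Witten} E.~Witten, {\em Notes on supermanifolds and integration}, arXiv:1209.2199.

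\bibitem{Tuynman} G.~M.~Tuynman, {\em Quantization: Towards a comparison between methods}, J. Math. Phys. {\bf 28} (1987) 2829.

\bibitem{SW} D.~Stanford and E.~Witten, {\em JT gravity and the ensembles of random matrix theory}, arXiv:1907.03363, Appendix A.

\bibitem{Donaldson} S.~K.~Donaldson, {\em Scalar curvature and projective embeddings, I}, J. Diff. Geom. {\bf 59} (2001) 479.

\end{thebibliography}
\end{document}
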